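\documentclass[aps,pra,reprint,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ab}{\bar a}

\begin{document}

\title{Scattering lengths for ultracold mixtures of metastable helium and alkali-metal atoms in arbitrary spin states and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
{\em Ab initio} scattering lengths for metastable triplet helium + alkali-metal (Li, Na, K, Rb) mixtures have been available only for the two spin-stretched combinations, because all others involve the poorly known doublet potential. We extend them, with error bars, to every spin state, magnetic field and radio-frequency dressing. In the frame-transformation model we prove that the complex scattering length $a=\alpha-i\beta$ obeys $|a-a_Q|^2\le pL\beta$, where $a_Q$ is the quartet scattering length and $p$ the doublet character. The constant $L$ is optimal and independent of the fields. It is bounded in terms of $a_Q$, $C_6$ and the doublet ionization probability $P$, without knowledge of the doublet phase. For $P\ge1/2$, any state with a loss rate coefficient below $10^{-12}$~cm$^3$s$^{-1}$ has a scattering length within $7\,a_0$ of $a_Q$ in fifteen of the sixteen isotopologues. Hyperfine-induced Feshbach resonances therefore give no poles and very little tuning at low loss. A field-resolved version of the result agrees with the three measured $^4$He$^*$+$^{87}$Rb loss rates without adjusted parameters.
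\end{abstract}

\maketitle

\section{Introduction}

Helium in the metastable $2\,^3S_1$ state (He$^*$) carries enough energy to ionize almost any collision partner, and ultracold samples survive only when spin conservation forbids this process \cite{vassen}. With an alkali-metal atom it forms a quartet $^4\Sigma^+$ state, which is protected in this way, and a doublet $^2\Sigma^+$ state, which undergoes Penning ionization.

K\c{e}dziera {\em et al.}\ \cite{kedziera} calculated the quartet potentials for Li, Na, K and Rb and obtained the quartet scattering length $a_Q$, with bounds, for sixteen isotopologues. The value for $^4$He$^*$+$^{87}$Rb agrees with a thermalization measurement \cite{knoop}. These results describe two of the 18 to 108 spin combinations of each mixture, namely the doubly spin-stretched ones. The other combinations are the ones that could show hyperfine-induced Feshbach resonances. Reference~\cite{kedziera} left them open because the doublet scattering length is beyond the reach of electronic-structure theory.

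Flores {\em et al.}\ \cite{flores16,flores17} then measured the loss in three such combinations of $^4$He$^*$+$^{87}$Rb and described it by a rate proportional to the doublet character. They suggested that high magnetic fields might give stable mixtures with tunable interactions, and noted that loss would limit the tuning and that a multichannel treatment was needed. We know of no published prediction for the real part of the scattering length in these states.

Here we show that the doublet phase is not needed to make one. The complex scattering length $a=\alpha-i\beta$ of any spin state, in any static or periodic magnetic field, satisfies
\begin{equation}\label{main}
|a-a_Q|^2\le\frac{p\,\ell}{y}\,\beta,\qquad
\ell=\ab+\frac{(a_Q-\ab)^2}{\ab}.
\end{equation}
Here $p\le2/3$ is the doublet character, $\ab$ is the mean scattering length, and $y$ is fixed by the ionization probability per doublet collision, $P=4y/(1+y)^2$. The constant cannot be lowered. The table of Ref.~\cite{kedziera} is the case $p=0$. We take its intervals for $a_Q$ as input and do not narrow them. What we enlarge is the set of states and fields for which the scattering length is known.

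Our model combines the frame transformation of multichannel quantum-defect theory \cite{burke,gao}, also used with radio-frequency fields \cite{hanna}, and the absorbing boundary condition of Idziaszek and Julienne \cite{idziaszek}. It is known that a single decaying resonance traces a circle in the complex $a$ plane \cite{hutson}, that optical tuning trades shift against loss \cite{bohn}, and that varying the short-range phase of one lossy channel traces a circle around the universal-loss value \cite{frye}. Magnetic control of reactive loss has been observed in Na+NaLi \cite{son}, and limits on tuning that follow from passivity have been discussed in optics \cite{budget}. The new element in Eq.~(\ref{main}) is that one disk, fixed by single-channel quantities, contains all resonances at once, however many channels take part.

Section~\ref{theory} defines the model. Section~\ref{bounds} derives the bounds and examines their accuracy, Sec.~\ref{scatt} evaluates them for all isotopologues, and Sec.~\ref{concl} concludes. Lengths are in Bohr radii $a_0$. All calculated numbers are direct evaluations of closed formulas with published input.

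\section{Theory}\label{theory}

\subsection{General considerations}

Let $H$ be the hyperfine and Zeeman Hamiltonian of the separated atoms. Its orthonormal eigenstates $\ket c$, with energies $E_c$, are the channels, and $\ket o$ is the entrance channel. We use only that $H$ is Hermitian and independent of the distance $r$. A periodic field is included by taking $H$ to be the Floquet matrix, truncated at any order.

Write $U_S=2\mu V_S/\hbar^2$ for the potentials ($S=Q,D$), with $\mu$ the reduced mass, and $h=2\mu(H-E_o)/\hbar^2$. The $s$-wave radial equation at threshold is
\begin{equation}\label{cc}
\psi''=\left(U_Q\Pi_Q+U_D\Pi_D+h\right)\psi,\qquad\psi(0)=0,
\end{equation}
where $\Pi_S$ projects on the total electron spin. The quartet potential is real. Ionization enters through ${\rm Im}\,U_D=-\gamma(r)\le0$. The two potentials coincide beyond the exchange range $r_0\approx20\,a_0$.

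At large $r$ the entrance component is $\psi_o\to r-a$. The other components are outgoing, decaying or, at a degenerate threshold, constant. From Eq.~(\ref{cc}), ${\rm Im}(\psi^\dagger\psi')'=-\gamma\|\Pi_D\psi\|^2$. At infinity the entrance channel contributes $-\beta$ to ${\rm Im}(\psi^\dagger\psi')$ and each other channel contributes a non-negative amount. Hence
\begin{equation}\label{flux}
\beta\ge\int_0^{r_0}\gamma\,\|\Pi_D\psi\|^2\,dr,
\end{equation}
with equality if no other channel is open. The total two-body loss rate coefficient is $K=4\pi\hbar\beta/\mu$.

The doublet projector is $\Pi_D=(1-2\,{\bf s}_{\rm He}\cdot{\bf s}_{\rm A})/3$, where ${\bf s}_{\rm He}$ and ${\bf s}_{\rm A}$ are the electron spins 1 and 1/2. The doublet character of a product state is therefore
\begin{equation}\label{p}
p=\bra o\Pi_D\ket o=\tfrac13\left(1-2\langle{\bf s}_{\rm He}\rangle\cdot\langle{\bf s}_{\rm A}\rangle\right)\le\tfrac23 .
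\end{equation}
In a periodic field $p$ is the time average of this expression.

\subsection{Short-range region}\label{short}

Let $u_Q$ and $u_D$ be the regular zero-energy solutions for the two potentials, normalized as $u_S\to r-a_S$. The doublet scattering length $a_D=\alpha_D-i\beta_D$ is complex, with $\beta_D=\int\gamma|u_D|^2dr>0$. For the Wronskian $W[f,g]=fg'-f'g$ we have
\begin{equation}\label{wr}
W[u_Q,u_D]=a_D-a_Q\equiv\delta\qquad(r\ge r_0).
\end{equation}

The frame-transformation model omits $h$ for $r<r_0$, where it is small compared with the potentials, and keeps it exactly for $r>r_0$. In this model
\begin{equation}\label{inner}
\psi=u_Q\,q+u_D\,d\qquad(r\le r_0),
\end{equation}
with constant vectors $q=\Pi_Qq$ and $d=\Pi_Dd$. We restore the omitted term in Sec.~\ref{ft}.

\subsection{Long-range potential}\label{long}

For a $-C_6/r^6$ tail define $r_6=(2\mu C_6/\hbar^2)^{1/4}$, $E_6=\hbar^2/(2\mu r_6^2)$ and $\ab=0.47799\,r_6$ \cite{gribakin}. The zero-energy solution that is purely incoming at short range is $u_{\rm in}\propto\sqrt r\,H^{(1)}_{1/4}(r_6^2/2r^2)$, and we normalize it as $u_{\rm in}\to r-\ab+i\ab$ \cite{idziaszek}. Beyond $r_0$,
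\begin{equation}
u_D=\frac{u_{\rm in}+\rho\,u_{\rm in}^*}{1+\rho},\qquad
a_D=\ab-i\ab\,\frac{1-\rho}{1+\rho},
\end{equation}
where $\rho$ is the reflection amplitude of the doublet well. Its modulus gives the ionization probability $P=1-|\rho|^2$ and the parameter $y=(1-|\rho|)/(1+|\rho|)$. Its phase is the quantity that cannot be calculated, and we leave it arbitrary.

Put $s=(a_Q-\ab)/\ab$, so that $\ell=\ab(1+s^2)$. Then $\delta=-\ab[(s+i)+\rho(s-i)]/(1+\rho)$. With $\tilde\rho=\rho(s-i)/(s+i)$ this becomes
\begin{equation}\label{w}
\frac1\delta=\frac{iw-s}{\ell},\qquad w=\frac{1-\tilde\rho}{1+\tilde\rho}.
\end{equation}
Since $|\tilde\rho|=|\rho|$ and ${\rm Re}\,w=(1-|\rho|^2)/|1+\tilde\rho|^2$,
\begin{equation}\label{rew}
y\le{\rm Re}\,w\le1/y .
\end{equation}
Both limits are reached as the doublet phase varies.

\section{Bounds for arbitrary spin states}\label{bounds}

\subsection{Field-independent bound}\label{indep}

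Because $h\ket o=0$, the functions $\psi_o$ and $u_Q$ satisfy the same equation for $r>r_0$, and their Wronskian is constant there. At infinity it equals $a-a_Q$. At $r_0$ it follows from Eqs.~(\ref{wr}) and (\ref{inner}). This gives
\begin{equation}\label{shift}
a-a_Q=\delta\,\langle o|d\rangle .
\end{equation}
Inserting Eq.~(\ref{inner}) in Eq.~(\ref{flux}) gives
\begin{equation}\label{loss}
\beta\ge\beta_D\|d\|^2 .
\end{equation}
The same doublet amplitude $d$ thus causes both the shift and the loss. As $d=\Pi_Dd$, the Cauchy-Schwarz inequality gives $|\langle o|d\rangle|^2\le p\|d\|^2$. Eliminating $d$, we obtain
\begin{equation}\label{disk}
|a-a_Q|^2\le p\,L\,\beta,\qquad L=\frac{|a_D-a_Q|^2}{\beta_D}.
\end{equation}
The thresholds, the closed-channel levels and the number of channels have all dropped out. By Eq.~(\ref{w}),
\begin{equation}\label{L}
L=\frac1{{\rm Im}\,\delta^{-1}}=\frac{\ell}{{\rm Re}\,w}\le\frac\ell y ,
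\end{equation}
which proves Eq.~(\ref{main}).

Equation~(\ref{main}) describes a disk of diameter $p\ell/y$ that touches the real axis at $a_Q$. It can be used in two ways. If the loss rate is known to be at most $K$, then
\begin{equation}\label{DK}
|a-a_Q|\le\Delta_K=\sqrt{\frac{2\ell}{3y}\,\frac{\mu K}{4\pi\hbar}} .
\end{equation}
If only the spin state and the field are known, then
\begin{equation}\label{Dp}
|\alpha-a_Q|\le\Delta_p=\frac{p\ell}{2y},\qquad
K\le K_{\max}=\frac{4\pi\hbar}{\mu}\,\frac{p\ell}{y}.
\end{equation}
In particular, $a$ has no pole at any field.

The constant is optimal. In a static field the total projection $M$ is conserved. Its largest value is $M_{\max}=3/2+i_{\rm He}+i_{\rm A}$, where $i_{\rm He}$ and $i_{\rm A}$ are the nuclear spins. Each block with $|M|=M_{\max}-1$ contains exactly one doublet state, so $d$ is parallel to $\Pi_D\ket o$. If $\ket o$ is the lowest channel of that block, Eq.~(\ref{loss}) is an equality as well. Equation~(\ref{disk}) is then an equality at every field. For the doublet phase with ${\rm Re}\,w=y$, so is Eq.~(\ref{main}).

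The argument also applies at finite energy and in any partial wave. Normalize $u_Q$, $u_D$ and $\psi_o$ to the same incoming wave, and call their elastic $S$-matrix elements $S_Q$, $S_D$ and $S$. The Wronskian gives $S-S_Q=(S_D-S_Q)\langle o|d\rangle$, and flux conservation gives $1-|S|^2\ge(1-|S_D|^2)\|d\|^2$. Therefore
\begin{equation}\label{S}
\frac{|S-S_Q|^2}{1-|S|^2}\le p\,\frac{|S_D-S_Q|^2}{1-|S_D|^2}.
\end{equation}

\subsection{Field-resolved bound}\label{resolved}

For a given $H$, the quartet potential locates $a$ more precisely and also bounds the loss from below. Define a real solution $\tilde u$ in the tail by $u_Q+i\tilde u=(1+is)u_{\rm in}$. Then $\tilde u\to s(r-\ab)+\ab$, so that $W[u_Q,\tilde u]=-\ell$ and $(\tilde u-su_Q)/\ell\to1$. Comparing asymptotic forms and using Eq.~(\ref{w}),
\begin{align}
u_D&=-\frac\delta\ell\,(\tilde u-iw\,u_Q),\label{uD}\\
\psi_o&=u_Q-\frac{a-a_Q}{\ell}\,(\tilde u-s\,u_Q).\label{psio}
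\end{align}

For $c\ne o$ define $X_c$ by requiring that $\tilde u-X_cu_Q$ have, at $r_0$, the logarithmic derivative of the physical solution in channel $c$. Set $X_o=s$. The flux of $\tilde u-X_cu_Q$ is $-\ell\,{\rm Im}X_c$, so ${\rm Im}X_c\le0$, and $X_c$ is real for a closed channel. None of the $X_c$ depends on the doublet potential.

Let $b=-\delta d/\ell$ and $b_c=\langle c|b\rangle$. By Eqs.~(\ref{inner}) and (\ref{uD}), $\psi$ has the same value and slope at $r_0$ as $\tilde u\,b+u_Q(q-iwb)$. Matching each channel to its outer solution gives $a-a_Q=-\ell b_o$ and
\begin{equation}
q-iwb=\ket o-\sum_cX_c\,b_c\ket c .
\end{equation}
Applying $\Pi_D$ removes $q$. Solving for $b$, we find
\begin{align}
a&=a_Q+\ell\,\bra o\Pi_D\,(iw-X)^{-1}\,\Pi_D\ket o,\label{closed}\\
X&=\sum_cX_c\,\Pi_D\ket c\bra c\Pi_D .
\end{align}
The inverse is taken in the doublet subspace. It exists because the imaginary part of $iw-X$ is at least ${\rm Re}\,w>0$. A pole of some $X_c$ is treated as a limit.

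Equation~(\ref{closed}) is analytic in $\rho$ for $|\rho|<1$ and has ${\rm Im}\,a\le0$. Let $a_u=\alpha_u-i\beta_u$ be its value for $\rho=0$, that is $w=1$, which follows from the quartet potential alone. If $\beta_u>0$, the function $(a-a_u)/(a-a_u^*)$ maps the unit $\rho$ disk into itself and vanishes at the origin. The Schwarz lemma then gives $|a-a_u|\le|\rho|\,|a-a_u^*|$. This is the disk whose diameter joins $\alpha_u-iy\beta_u$ to $\alpha_u-i\beta_u/y$, so
\begin{equation}\label{harnack}
y\beta_u\le\beta\le\frac{\beta_u}{y},\qquad
|\alpha-\alpha_u|\le\frac{1-y^2}{2y}\,\beta_u .
\end{equation}
If $\beta_u=0$, the maximum principle makes $a$ constant and Eq.~(\ref{harnack}) still holds.

To evaluate $X_c$, note that near $r_0$ we have $u_Q\propto\sin\theta$ and $\tilde u\propto\cos\theta$, with a WKB phase $\theta$ that increases outward. A channel that is open by much more than $E_6$ has the solution $e^{i\theta}$, so $X_c=-i$. A closed channel has the solution $\sin(\pi\nu_c-\theta)$, where $\nu_c$ is an integer at a quartet level, so
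\begin{equation}\label{Xc}
X_c=\cot\pi\nu_c,\quad\nu_c=\nu_0-{\cal F}(\epsilon_c),\quad\cot\pi\nu_0=s .
\end{equation}
Here $\epsilon_c=(E_c-E_o)/E_6$ and ${\cal F}$ is the quantization function of the tail. For $\epsilon\gtrsim10$ we use its expansion \cite{raab}
\begin{equation}\label{F}
{\cal F}(\epsilon)\simeq0.20588\,\epsilon^{1/3}-\tfrac18+0.06509\,\epsilon^{-1/3}.
\end{equation}

\subsection{Accuracy of the bounds}

\subsubsection{Spin Hamiltonian at short range}\label{ft}

We now keep $h$ at all distances. The doublet component $\phi=\Pi_D\psi$ obeys $\phi''=U_D\phi+f$, with $f=\Pi_Dh\psi$. Let $\chi$ solve this equation on $(0,r_0)$ with $\chi(0)=0$ and $W[u_Q,\chi](r_0)=0$. It exists and is unique because $\delta\ne0$. Then $\phi=u_Dd+\chi$ for a constant doublet vector $d$. Equation~(\ref{cc}) implies
\begin{align}
W[u_Q,\psi_o]'&=u_Q(U_D-U_Q)\langle o|\phi\rangle,\\
W[u_Q,\phi]'&=u_Q(U_D-U_Q)\phi+u_Qf .
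\end{align}
Integrating both relations up to $r_0$ gives
\begin{equation}
a-a_Q=\delta\langle o|d\rangle-\int_0^{r_0}u_Q\langle o|f\rangle\,dr .
\end{equation}
Equation~(\ref{flux}) and the triangle inequality give $\sqrt{\beta_D}\,\|d\|\le\sqrt\beta+(\int\gamma\|\chi\|^2dr)^{1/2}$. The full coupled equations therefore satisfy the exact bound
\begin{align}
|a-a_Q|&\le\sqrt p\,\big(\sqrt{L\beta}+R\big),\label{exact}\\
R&=\Big(L\int_0^{r_0}\!\gamma\|\chi\|^2dr\Big)^{1/2}+\Big\|\int_0^{r_0}\!u_Qf\,dr\Big\| .\nonumber
\end{align}

The size of $R$ is something we estimate rather than prove. Both terms are set by overlaps of $f$ with solutions of the magnitude of $u_Q$. The local average of $u_Q^2$ is $\ell/2k(r)$, where $k(r)$ is the local wave number. Hence $h$ enters through $\eta_c=|E_c-E_o|\tau/\hbar$, where $\tau\approx\mu r_0^4/(4\hbar r_6^2)\approx1$~ps is the time needed to cross the inner region. This gives $\eta_c\approx0.006$ per GHz of threshold splitting, or 0.04 for the $^{87}$Rb hyperfine interval.

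The entrance channel does not contribute to $f$. The other channels have $\psi_c\approx b_c(\tilde u-X_cu_Q)$ with $\ell\|b\|\le\sqrt{L\beta}$. Thus $R$ is a relative correction of order $\eta_c(1+|X_c|^2)^{1/2}$, typically a few percent or less. At an isolated pole of $X_c$ the product $X_cb_c$ stays finite, and the correction to $a$ is instead additive, of order $\eta_cp\ell$. The estimate does not cover several closed channels that are resonant at once with different quartet levels, or splittings approaching $\hbar/\tau$.

\subsubsection{Potentials and ionization probability}

Equations~(\ref{disk}), (\ref{S}) and (\ref{exact}) hold for any form of the tail. The step from $L$ to $\ell/y$ assumes a pure $r^{-6}$ tail, with corrections of relative order $C_8/(C_6r_6^2)<2\%$.

From the calculated doublet potentials and widths \cite{widths}, Flores {\em et al.}\ \cite{flores16} estimate $P\approx0.6$--$0.7$ for Li, Na and K. For Rb they infer $P\approx1$ from afterglow data \cite{johnson} and regard $P>0.5$ as a safe assumption. We take $P\ge1/2$, or $1/y\le5.83$, for all systems. The dependence on this choice is mild: $P\ge1/4$ would enlarge $\Delta_K$ by a factor 1.55 and $\Delta_p$ by a factor 2.4.

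Equation~(\ref{cc}) omits the spin-dipole and spin-orbit interactions and any $r$ dependence of the hyperfine coupling. These weak terms can produce narrow resonances, to which our bounds do not apply.

\subsubsection{Comparison with measured loss rates}

At zero field the total angular momentum $F$ of $^4$He$^*$+$^{87}$Rb is conserved. The values $F=0$ and 3 are purely quartet. For each of $F=1$ and 2 there is one doublet state and two channels, in which Rb has hyperfine spin $f_{\rm A}=1$ or 2. The doublet characters for $f_{\rm A}=1$ are $p_1=1/6$ and $p_2=1/2$, and those for $f_{\rm A}=2$ are $5/6$ and $1/2$. Equation~(\ref{closed}) reduces to
\begin{equation}\label{two}
a_u^{(F)}=a_Q+\frac{p_F\,\ell}{i-p_Fs-(1-p_F)X_c}.
\end{equation}
We use $a_Q=17\,a_0$ \cite{knoop}, which gives $s=-0.585$, $\ell=54.9\,a_0$ and $\nu_0=0.668$. For an $f_{\rm A}=1$ entrance channel, $\epsilon_c=106.3$, ${\cal F}=0.864$ and $X_c=-1.42$. For $f_{\rm A}=2$, $X_c=-i$.

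The squared Clebsch-Gordan coefficients for $F=(1,2)$ are $(\frac12,\frac16)$, $(0,1)$ and $(\frac35,\frac13)$ for the three measured states, in the order of Table~\ref{rb}. All three calculated rates lie within the experimental error bars. We have neglected the 2.5~G bias field and the finite temperature, which lowers the universal rate by 8\% \cite{flores16}. The data are a consistency check only, since they are too coarse to distinguish Eq.~(\ref{two}) from the linear law.

\begin{table}
\caption{$^4$He$^*$+$^{87}$Rb at low field, for $P=1$. Rates are in $10^{-10}$~cm$^3$s$^{-1}$, and $K_{\rm exp}$ is from Ref.~\cite{flores16}.}
\label{rb}
\begin{ruledtabular}
\begin{tabular}{cc|ccc|c}
$m_{\rm He}$ & $(f_{\rm A},m_{\rm A})$ & $p$ & $a_u$ ($a_0$) & $K_u$ & $K_{\rm exp}$\\ \hline
$-1$ & $(1,+1)$ & 1/6 & $21.5-4.0i$ & 0.44 & $0.53^{+0.20}_{-0.17}$\\
$+1$ & $(1,+1)$ & 1/2 & $30.7-13.7i$ & 1.5 & $2.3^{+1.2}_{-0.9}$\\
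$-1$ & $(2,+2)$ & 2/3 & $26.5-25.9i$ & 2.9 & $2.2^{+0.8}_{-0.7}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Scattering lengths}\label{scatt}

\begin{table*}
\caption{Scattering lengths beyond the spin-stretched states, for $P\ge1/2$. The values of $a_Q$ and their bounds are from Ref.~\cite{kedziera}, and $\ell$ is the largest value within those bounds. Every state with $K\le10^{-12}$~cm$^3$s$^{-1}$ has $|a-a_Q|\le\Delta_K$. The last five columns refer to He$^*$ in its lowest Zeeman state and the listed alkali-metal state, for which $|\alpha-a_Q|\le\Delta_p$ and $K\le K_{\max}$. Lengths are in $a_0$ and $K_{\max}$ is in $10^{-11}$~cm$^3$s$^{-1}$.}
\label{all}
\begin{ruledtabular}
\begin{tabular}{cc|cc|cc|c|ccccc}
system & isotopes & $a_Q$ & bounds & $\ab$ & $\ell$ & $\Delta_K$ & $(f_{\rm A},m_{\rm A})$ & $B$ (G) & $p$ & $\Delta_p$ & $K_{\max}$\\ \hline
He$^*$+Li & 3+6 & 26 & $[23;26]$ & 29.9 & 31.5 & 2.4 & $(1/2,+1/2)$ & 832 & 0.00132 & 0.12 & 0.51\\
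 & 4+6 & 22 & $[19;23]$ & 31.3 & 36.1 & 2.8 & $(1/2,+1/2)$ & 832 & 0.00132 & 0.14 & 0.49\\
 & 3+7 & $-17$ & $[-27;-15]$ & 30.3 & 139 & 5.2 & $(1,+1)$ & 737 & 0.0125 & 5.1 & 20\\
 & 4+7 & $-193$ & $[-607;-161]$ & 31.7 & 12900 & 55 & $(1,+1)$ & 737 & 0.0125 & 470 & 1600\\ \hline
He$^*$+Na & 3+23 & 58 & $[52;59]$ & 32.4 & 54.2 & 3.6 & $(1,+1)$ & 907 & 0.0291 & 4.6 & 15\\
 & 4+23 & 7 & $[-2;9]$ & 34.5 & 73.0 & 4.8 & $(1,+1)$ & 907 & 0.0291 & 6.2 & 15\\ \hline
He$^*$+K & 3+39 & 51 & $[42;52]$ & 37.0 & 43.1 & 3.3 & $(1,+1)$ & 403 & 0.0135 & 1.7 & 5.1\\
 & 4+39 & 97 & $[74;101]$ & 39.5 & 135 & 6.7 & $(1,+1)$ & 403 & 0.0135 & 5.3 & 12\\
 & 3+40 & 49 & $[41;51]$ & 37.0 & 42.3 & 3.3 & $(9/2,-7/2)$ & 202 & 0.0371 & 4.6 & 14\\
 & 4+40 & 91 & $[70;94]$ & 39.5 & 115 & 6.2 & $(9/2,-7/2)$ & 202 & 0.0371 & 12 & 29\\
 & 3+41 & 48 & $[39;49]$ & 37.0 & 40.9 & 3.3 & $(1,+1)$ & 409 & 0.00487 & 0.58 & 1.7\\
 & 4+41 & 86 & $[67;89]$ & 39.5 & 101 & 5.8 & $(1,+1)$ & 409 & 0.00487 & 1.4 & 3.3\\ \hline
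He$^*$+Rb & 3+85 & 5 & $[-17;7]$ & 38.2 & 118 & 5.6 & $(2,+2)$ & 851 & 0.0368 & 13 & 37\\
 & 4+85 & 16 & $[-4;18]$ & 40.9 & 90.3 & 5.6 & $(2,+2)$ & 851 & 0.0368 & 9.7 & 21\\
 & 3+87 & 3 & $[-19;5]$ & 38.2 & 124 & 5.8 & $(1,+1)$ & 1007 & 0.0915 & 33 & 96\\
 & 4+87 & 15 & $[-6;17]$ & 40.9 & 94.8 & 5.8 & $(1,+1)$ & 1007 & 0.0915 & 25 & 56\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{all} evaluates Eqs.~(\ref{DK}) and (\ref{Dp}) with the input listed in the Appendix. For $\Delta_K$ we choose $K=10^{-12}$~cm$^3$s$^{-1}$. This is close to the experimental upper limit for the spin-stretched $^4$He$^*$+$^{87}$Rb mixture \cite{flores16}, and corresponds to a lifetime of 0.1~s at a partner density of $10^{13}$~cm$^{-3}$. In all sixteen cases $\Delta_K$ is smaller than the width of the {\em ab initio} interval. Any state that is this stable therefore has a scattering length known about as well as $a_Q$ itself.

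The right-hand part of the table treats non-stretched states at fields where the alkali-metal component has its own Feshbach resonance. No assumption on the loss rate enters here. In thirteen cases $\Delta_p$ is below the width of the interval for $a_Q$. The sharpest result is for $^6$Li at 832~G, where $\alpha$ differs from $a_Q$ by at most $0.14\,a_0$ and $K\lesssim5\times10^{-12}$~cm$^3$s$^{-1}$. The second-lowest $^6$Li state has $p=0.0015$ and nearly the same bounds. A He$^*$ atom thus interacts almost identically with the two components of a unitary $^6$Li gas.

Read in the other direction, Eq.~(\ref{main}) gives the minimum cost of tuning,
\begin{equation}\label{cost}
K\ge\frac{4\pi\hbar}{\mu}\,\frac{3y}{2\ell}\,|a-a_Q|^2 .
\end{equation}
For every isotopologue except $^4$He$^*$+$^7$Li, a shift by just $\ab$ requires $K>3\times10^{-11}$~cm$^3$s$^{-1}$. The lifetime at the density above is then at most about 3~ms. Going to high field does not help. It reduces $p$, and the disk shrinks in proportion, so that a given shift costs more loss.

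As an example, two condensates are miscible if $\alpha^2<4m_1m_2a_1a_2/(m_1+m_2)^2$, where $m_j$ and $a_j$ are the masses and intraspecies scattering lengths. For $^4$He$^*$+$^{41}$K, with $a_1=142\,a_0$ \cite{kedziera} and $a_2=60.5\,a_0$ \cite{falke}, this requires $|\alpha|<53\,a_0$. Since $a_Q\ge67\,a_0$, the spin-stretched mixture is immiscible, although Ref.~\cite{kedziera} lists it as miscible. Tuning $\alpha$ below $53\,a_0$ would cost $K\gtrsim10^{-11}$~cm$^3$s$^{-1}$.

The large $\ell$ of $^4$He$^*$+$^7$Li allows larger shifts, but it also enhances the loss. Consider the lowest channel at 737~G. The other five channels with the same $M$ lie 2.24 to 6.31~GHz higher, and $E_6$ corresponds to 161~MHz, so $0.397\le{\cal F}\le0.594$. The bounds on $a_Q$ give $6.07\le|s|\le20.2$ and $0.948\le\nu_0\le0.985$. By Eq.~(\ref{Xc}) all five channels have $|X_c|<1/2$. The matrix $X$ is then Hermitian with $\|X\|\le p|s|+1/2$, and Eq.~(\ref{closed}) gives
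\begin{equation}
\frac{\beta_u}{p\ab}\ge\frac{1+s^2}{1+(p|s|+1/2)^2}>28 .
\end{equation}
The linear law of Ref.~\cite{flores16} with the universal doublet rate would give $\beta=p\ab$. By Eq.~(\ref{harnack}) the loss is at least 4.8 times larger for every doublet phase, and $K>3\times10^{-11}$~cm$^3$s$^{-1}$.

\section{Conclusions and outlook}\label{concl}

We have extended the {\em ab initio} scattering lengths of He$^*$+(Li, Na, K, Rb) from the spin-stretched states to all spin states and to static and periodic magnetic fields. The only doublet input is a lower limit on the ionization probability. The bounds are proved, and Eq.~(\ref{main}) is optimal, within the frame-transformation model. For the full coupled equations we have given an exact remainder and estimated its size. A stable mixture has essentially the quartet scattering length, and any departure from it through hyperfine coupling causes a loss that grows at least quadratically with the shift.

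The proof carries over to other pairs of distinguishable particles with one nonreactive total spin, of scattering length $a_N$, and several reactive ones. Equations~(\ref{shift}) and (\ref{loss}) become sums over the reactive spins $S$, and the Cauchy-Schwarz inequality gives $|a-a_N|^2\le\beta\sum_Sp_SL_S$. This is consistent with close-coupling calculations for $^3$He$^*$+$^4$He$^*$, which found a finite variation of the cross section in a channel where a broad resonance had been predicted \cite{hirsch}. Tunable interactions in stable He$^*$ mixtures should therefore be sought in mechanisms that Eq.~(\ref{cc}) leaves out, such as tight confinement, electric fields or narrow spin-dipole resonances.

\appendix

\section{Input parameters}

The $C_6$ coefficients of Ref.~\cite{kedziera} are 2086, 2174, 3523 and 3858 atomic units for Li, Na, K and Rb. With $\mu$ in atomic mass units they give $\ab/(\mu^{1/4}a_0)=25.10$, 25.36, 28.61 and 29.27. In the same units $K=4.223\times10^{-11}\,(\beta/a_0)/\mu$~cm$^3$s$^{-1}$. Since $\ell$ is convex in $a_Q$, its maximum lies at an end of the interval.

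The lowest Zeeman state of either He$^*$ isotope has electron spin projection $-1$. Equation~(\ref{p}) and the lower Breit-Rabi branch then give
\begin{equation}
p=\frac13\left(1-\frac{x+z}{\sqrt{1+2zx+x^2}}\right),
\end{equation}
with $x=(2.8025~{\rm MHz/G})B/|\nu_{\rm hf}|$ and $z={\rm sgn}(\nu_{\rm hf})\,2m_{\rm A}/(2i_{\rm A}+1)$. The hyperfine intervals $\nu_{\rm hf}$ are 228.2, 803.5, 1771.6, 461.7, $-1285.8$, 254.0, 3035.7 and 6834.7~MHz for $^6$Li, $^7$Li, $^{23}$Na, $^{39}$K, $^{40}$K, $^{41}$K, $^{85}$Rb and $^{87}$Rb \cite{arimondo}.

\end{document}
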